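\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\edges}{\mathcal{E}}
\newcommand{\vertices}{\mathcal{V}}

\begin{document}

\title[Counting cycles by ordering rotations]
{Counting cycles in labeled graphs by ordering the rotations of a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $w$-cycles theorem of Helfer--Wise and
Louder--Wilton. The only group theory it uses is that a free group has
a conjugation-invariant order. We also shorten the proof of the
generalization to slim $2$-complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite nonempty digraph with edges labeled by letters
$a_1,\ldots,a_r$. It is \emph{deterministically labeled} if distinct
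edges with the same label have distinct initial vertices and distinct
terminal vertices. A path is then determined by its initial vertex and
its label, where an $a_i$-edge crossed backwards reads $a_i^{-1}$. Fix
a nonempty word $w$ in the $a_i^{\pm1}$. We require $w$ to be
\emph{reduced}, meaning that no two cyclically consecutive letters
cancel, and \emph{simple}, meaning that it is not a proper power. A
\emph{$w$-cycle} is a based closed path labeled by a positive power of
$w$, and two $w$-cycles are \emph{equivalent} when some positive power
of $w$ labels a path from one basepoint to the other.

Write $\overline\#_w(\Gamma)$ for the number of equivalence classes,
and $\beta_1(\Gamma)$ for the first Betti number. Let $\Gamma^w$ be the
$2$-complex obtained from $\Gamma$ by attaching one $2$-cell for each
class, along a shortest $w$-cycle in that class. Our aim is a short
proof of the following:

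\begin{thm}[Helfer--Wise, Louder--Wilton]\label{thm:main}
For every finite deterministically labeled digraph $\Gamma$ and every
reduced simple word $w$, we have
$\overline\#_w(\Gamma)\le\beta_1(\Gamma)$. If equality holds, then
$\Gamma^w$ collapses to a forest.
\end{thm}

Here a \emph{collapse} deletes an edge that is crossed exactly once in
total by the attaching paths, together with the $2$-cell that crosses
it. The proof occupies Sections~\ref{sec:definitions}
and~\ref{sec:count}. We order the rotations of $w$ as elements of the
free group, and at each vertex we look at the greatest rotation that is
read there by a $w$-cycle. Crossing an edge conjugates all rotations by
the same letter, and so preserves their order. The theorem then follows
by counting edges.

The inequality was conjectured by Wise \cite{Wise03}, and was proven
independently in \cite{HW16} and \cite{LW17}. Each of these proofs
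first builds an order adapted to $w$, and then uses it to count. Helfer
and Wise work in the universal cover of the one-relator complex. They
rely on the local indicability of its group \cite{Howie82}, the
Burns--Hale theorem \cite{BH72}, and Weinbaum's subword theorem
\cite{Weinbaum72}. Louder and Wilton build a ``stacking'' of $w$ by
induction along a maximal tower of infinite cyclic covers. Their proof
has recently been extended to polymatroids by Shomroni
\cite{Shomroni26}, and Ta Shma has strengthened the count for generic
words \cite{TaShma26}.

The point of this note is that nothing has to be built: one classical
order on the free group serves for all $w$ at once, provided that it is
applied to the rotations of $w$. Thus neither a tower nor a one-relator
group appears in the proof. The closest earlier argument is that of
\cite{LW17}. Lemma~\ref{lem:parallel} says that our order is a
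stacking, in the combinatorial form given in \cite[\S1.2]{TaShma26}.
The proof of Theorem~\ref{thm:count} is a discrete form of Louder and
Wilton's count of the arcs visible from above, whose final step they
attribute to Duncan and Howie \cite{DH91}. Ordering the cosets of a
centralizer by comparing conjugates is a standard device for bi-ordered
groups, and invariant orders on the cosets of $\langle w\rangle$ are
studied in \cite{ADS18}. We claim only the resulting proof, which we
have not seen in the literature.

\begin{defn}
A $2$-complex $X$ has \emph{nonpositive immersions} if each compact
connected $Y$ that has $\chi(Y)>0$ and immerses combinatorially in $X$
is contractible.
\end{defn}

As in \cite{HW16,LW17}, we obtain the following consequence. Another
proof is due to Howie and Short \cite{HS23}.

\begin{thm}\label{thm:npi}
Suppose the combinatorial $2$-complex $X$ has exactly one $2$-cell, and
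its attaching path is not homotopic in $X^1$ to a proper power of a
closed path. Then $X$ has nonpositive immersions.
\end{thm}

This is deduced in Section~\ref{sec:npi}. In Section~\ref{sec:slim},
which is independent of the other sections, we reprove the extension of
Theorem~\ref{thm:main} to slim $2$-complexes \cite[Thm~5.5]{HW16}. The
stronger count with multiplicity is proven here for a single word
(Theorem~\ref{thm:count}). We do not revisit its version for general
bi-slim complexes \cite[Thm~4.1]{HW16}.

\section{Definitions}\label{sec:definitions}

\subsection{The order}
Let $F$ be the free group on $a_1,\ldots,a_r$. The following is a
textbook fact \cite[Thm~3.4]{CR16}. We recall the usual proof, by the
Magnus expansion \cite{Magnus35}, so that nothing is taken on trust.

\begin{lem}\label{lem:order}
There is a total order on $F$ such that $g<h$ implies
$x^{-1}gx<x^{-1}hx$ for all $x\in F$.
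\end{lem}

\begin{proof}
Setting $\mu(a_i)=1+t_i$ defines a homomorphism from $F$ to the group
of integer power series with constant term $1$ in noncommuting
variables $t_1,\ldots,t_r$. It is injective: if
$g=a_{i_1}^{n_1}\cdots a_{i_k}^{n_k}$ with $k\ge1$, $n_j\ne0$ and
$i_j\ne i_{j+1}$, then $t_{i_1}\cdots t_{i_k}$ has coefficient
$n_1\cdots n_k\neq0$ in $\mu(g)$. List the monomials by nondecreasing
degree, and put $g<h$ if the first nonzero coefficient of
$\mu(h)-\mu(g)$ is positive. Conjugating this difference by $\mu(x)$
does not change its terms of lowest degree.
\end{proof}

\subsection{Visits and steps}
A \emph{rotation} is a cyclic permutation of the word $w$. The $|w|$
rotations are distinct words since $w$ is simple, and hence distinct
elements of $F$ since $w$ is reduced. They are thus totally ordered by
Lemma~\ref{lem:order}.

\begin{defn}[Visit, step]
A \emph{visit} at a vertex $p$ is a pair $(p,u)$, where $u$ is a
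rotation and some positive power of $u$ labels a closed path at $p$.
Suppose this path begins by reading the letter $x$ along the edge $e$,
arriving at the vertex $q$. Then $(q,x^{-1}ux)$ is also a visit, since
$x^{-1}ux$ is obtained from $u$ by moving its first letter to the end.
We call
\[
(p,u)\longrightarrow(q,x^{-1}ux)
\]
a \emph{step} that \emph{crosses} $e$, and we call these two visits its
\emph{ends}.
\end{defn}

Each visit starts exactly one step and finishes exactly one step, so
the visits are arranged in disjoint \emph{circuits}. Along a circuit
the rotations occur in turn, with period $|w|$. Thus $(p,w)$ and
$(q,w)$ lie on the same circuit exactly when a positive power of $w$
labels a path from $p$ to $q$. So there are $\overline\#_w(\Gamma)$
circuits, and they trace out the attaching paths of $\Gamma^w$.
Moreover, every rotation occurs in the same number of visits. This
number is denoted by $\#_w(\Gamma)$. It counts a circuit reading $w^n$
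with multiplicity $n$, so $\overline\#_w(\Gamma)\le\#_w(\Gamma)$.

We say $(p,u)$ is \emph{below} $(p,u')$ if $u<u'$. A visit is
\emph{low} if it is below another visit at the same vertex, and is
\emph{high} otherwise.

\section{Counting with multiplicity}\label{sec:count}

\begin{lem}\label{lem:parallel}
If two distinct steps cross an edge $e$, then one of them is below the
other at both ends of $e$. In particular, both ends of that step are
low.
\end{lem}

\begin{proof}
Let $e$ be directed from $p$ to $q$ and labeled $a$, where possibly
$p=q$. A step crossing $e$ has ends $(p,u)$ and $(q,a^{-1}ua)$ for some
rotation $u$. If it crosses forwards then $u$ begins with $a$, and if
it crosses backwards then $u$ ends with $a^{-1}$. As $w$ is reduced,
$u$ cannot do both, so $u$ determines the step. The two given steps
therefore have distinct rotations at $p$, say $u<u'$. Then
$a^{-1}ua<a^{-1}u'a$ at $q$ by Lemma~\ref{lem:order}.
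\end{proof}

\begin{thm}\label{thm:count}
Suppose $\Gamma$ has no isolated vertex, and each edge is crossed by at
least two steps. Then
\[
|\vertices(\Gamma)|+\#_w(\Gamma)\ \le\ |\edges(\Gamma)|,
\]
where $\vertices(\Gamma)$ and $\edges(\Gamma)$ are the sets of vertices
and edges.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:parallel}, each vertex has at least two visits, and
each edge is crossed by at most one step with a high end. Each vertex
has exactly one high visit, so exactly $|\vertices(\Gamma)|$ steps
start high. It thus suffices to find $\#_w(\Gamma)$ steps that start
low and finish high.

A visit with the greatest rotation is high. A visit with the least
rotation is low, since its vertex has another visit. Cutting the
circuits at the visits with the least rotation divides them into
$\#_w(\Gamma)$ segments of $|w|$ steps each. Every segment starts low
and passes through the greatest rotation, and so contains a step from
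low to high.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on the number of edges. Both claims are clear if there is no
$w$-cycle, so assume there is one.

Suppose some edge $e$ is crossed by exactly one step. A closed path
crosses a separating edge an even number of times, so $e$ is
nonseparating. Deleting $e$ therefore lowers both $\beta_1$ and
$\overline\#_w$ by one. As $\Gamma^w$ collapses to $(\Gamma-e)^w$, both
claims follow by induction.

Otherwise Theorem~\ref{thm:count} applies to the union
$\Delta\subset\Gamma$ of the $w$-cycles, and the inequality is strict:
\[
\overline\#_w(\Gamma)\le\#_w(\Delta)
\le|\edges(\Delta)|-|\vertices(\Delta)|
<\beta_1(\Delta)\le\beta_1(\Gamma).\qedhere
\]
\end{proof}

\begin{exmp}
Let $w=aba^{-1}b^{-1}$, and let $\Gamma$ be the $m\times n$ square grid
on a torus. The visits are the corners of the squares. All four
rotations occur at each vertex, so each square has one high corner. The
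two sides at that corner are the steps counted in the proof of
Theorem~\ref{thm:count}, and they account for each of the $2mn$ edges
exactly once.
\end{exmp}

\section{Nonpositive immersions}\label{sec:npi}

\begin{proof}[Proof of Theorem~\ref{thm:npi}]
Direct the edges of $X$ and regard them as letters. The attaching path
$P$ is essential in $X^1$, since a constant path is its own square. So
$P$ freely reduces to $cwc^{-1}$ with $w$ nonempty and reduced, and $w$
is simple by hypothesis.

Let $Y\to X$ be a combinatorial immersion with $Y$ compact and
connected. Then $\Gamma=Y^1$ is deterministically labeled, and only
finitely many letters occur in $\Gamma$ and $w$. Let $k$ be the number
of $2$-cells of $Y$. They are attached along closed lifts of $P$, which
have distinct basepoints as $Y\to X$ is an immersion. These lifts are
homotopic in $\Gamma$ to closed paths labeled $w$. The new basepoints
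are reached from the old ones by reading $c$, and so are again
distinct. Closed paths labeled $w$ with distinct basepoints are
inequivalent. Hence $Y$ is homotopy equivalent to the union of $\Gamma$
and $k$ of the $2$-cells of $\Gamma^w$.

If $\chi(Y)=1-\beta_1(\Gamma)+k$ is positive, then
$\beta_1(\Gamma)\le k\le\overline\#_w(\Gamma)$. By
Theorem~\ref{thm:main} these are equalities, and $Y\simeq\Gamma^w$ is
contractible.
\end{proof}

\section{Counting in the slim case}\label{sec:slim}

We now allow several relators. Here the order is part of the
hypothesis, and only the count is at issue.

\begin{defn}[Slim]\label{defn:slim}
Let $X$ be a connected combinatorial $2$-complex with immersed
attaching circles $w_i\to X^1$. We call $X$ \emph{slim} if there is a
strict partial order $\prec$ on the edges of its universal cover
$\widetilde X$, and a $\pi_1X$-equivariant choice of an edge $e_R^+$
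for each $2$-cell $R$ of $\widetilde X$, such that:
\begin{enumerate}
\item\label{slim:once} the boundary path of $R$ crosses $e_R^+$ exactly
once;
\item\label{slim:less} $e_R^+\prec e_{R'}^+$ whenever $R'\ne R$ and the
boundary path of $R'$ crosses $e_R^+$.
\end{enumerate}
\end{defn}

This keeps only what we need from \cite[Def~2.1]{HW16}. There $\prec$
is the strict part of an invariant preorder, and $e_R^+$ is required to
be the unique strictly maximal edge of $\partial R$, which forces
equivariance.

Let $\Gamma\to X^1$ be an immersion of a finite graph. A
\emph{$w$-cycle} is now a lift to $\Gamma$ of one of the lines
$\widetilde w_i\to w_i\to X^1$. Two lifts of the same line are
\emph{equivalent} if they differ by a deck transformation of
$\widetilde w_i\to w_i$, and $\overline\#_w(\Gamma)$ is the total
number of classes. Each lift is periodic, and we form $\Gamma^w$ by
attaching one $2$-cell per class, along the smallest cover of $w_i$
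through which the lift factors. The immersion extends to a map
$\Gamma^w\to X$, possibly branched at the centers of $2$-cells.

A \emph{side} of a $2$-cell is an edge of its attaching circle. Lifts
of a line that agree on one edge are equal. Hence distinct sides along
the same edge of $\Gamma^w$ map to distinct sides in $X$.

\begin{thm}[Helfer--Wise]\label{thm:slim}
Let $X$ be slim, and let $\Gamma\to X^1$ be an immersion of a finite
connected nonempty graph. Then
$\overline\#_w(\Gamma)\le\beta_1(\Gamma)$, and if equality holds then
$\Gamma^w$ collapses to a tree.
\end{thm}

We follow \cite[\S5]{HW16} in deleting one edge for each $2$-cell and
examining a minimal edge that leaves a tree component. Doing this in
the universal cover of $\Gamma^w$ removes the need for their induction
on ``local widges''.

\begin{proof}
Let $Y=\Gamma^w$, and let $f:\widetilde Y\to\widetilde X$ be a lift of
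$Y\to X$ to the universal covers. By \eqref{slim:once} and
equivariance, each $2$-cell of $X$ has a distinguished side, whose lift
to any $2$-cell $R$ over it lies along $e_R^+$. In each $2$-cell of
$Y$, \emph{mark} one side that maps to a distinguished side, and lift
these marks to $\widetilde Y$. The marked side of a $2$-cell $D$ lies
along a \emph{marked edge} $e_D$. For $D$ in $\widetilde Y$ we have
$f(e_D)=e^+_{f(D)}$.

We claim that for $2$-cells $D,D'$ of $\widetilde Y$, possibly equal:
\begin{itemize}
\item[$(*)$] if a side of $D'$ lies along $e_D$ and is not the marked
side of $D$, then $f(e_D)\prec f(e_{D'})$.
\end{itemize}
Indeed, these two sides along $e_D$ have distinct images in $Y$, hence
in $X$, and hence in $\widetilde X$. Both images lie along
$e^+_{f(D)}$. So $f(D')\ne f(D)$ by \eqref{slim:once}, and
\eqref{slim:less} applies. In particular, no edge of $\widetilde Y$
carries two marked sides, and so the same holds in $Y$.

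Suppose $\overline\#_w(\Gamma)\ge\beta_1(\Gamma)$. Deleting the marked
edges from $\Gamma$ leaves a graph of Euler characteristic
$1-\beta_1(\Gamma)+\overline\#_w(\Gamma)>0$, so some component $I$ is a
tree. Let $\widetilde I\subset\widetilde Y$ be a lift of $I$, and let
$C$ be the set of edges of $\widetilde Y$ with exactly one endpoint in
$\widetilde I$. Then $C$ is finite and consists of marked edges. If
$C\neq\emptyset$, choose $e_D\in C$ with $f(e_D)$ minimal. The boundary
path of $D$ is closed, so $D$ has a second, unmarked side along some
$e_{D'}\in C$. But then $f(e_{D'})\prec f(e_D)$ by $(*)$, which is
impossible.

Thus $C=\emptyset$, and $\widetilde I$ contains every vertex of
$\widetilde Y$. As $\widetilde I$ embeds in $Y$, it follows that
$\widetilde Y=Y$ and that $I$ is a spanning tree. The edges outside $I$
are exactly the marked edges, so
$\overline\#_w(\Gamma)=\beta_1(\Gamma)$. Finally, choose a $2$-cell $D$
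with $f(e_D)$ maximal. By $(*)$, the only side along $e_D$ is the
marked side of $D$, so we can collapse $D$ along $e_D$. Repeating this
with the remaining $2$-cells collapses $Y$ to $I$.
\end{proof}

\end{document}
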